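\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\uk}{\underline{k}}
\newcommand{\id}{\mathbf 1}
\newcommand{\Ho}{\mathsf H}
\newcommand{\inj}{\text{-inj}}
\newcommand{\cof}{\text{-cof}}
\newcommand{\cell}{\text{-cell}}
\newcommand{\Surj}{\mathbf{Surj}}

\title{A short proof of Tabuada's model structure\\ on the category of dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
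\maketitle

\section{Introduction}

We give an elementary proof of Tabuada's theorem that small dg categories
over a commutative ring form a cofibrantly generated model category, with the
quasi-equivalences as weak equivalences. This is the first theorem of the
thesis \cite{Thesis} and the \emph{th\'eor\`eme principal} of its Chapter~1
(Th\'eor\`eme~1.8, completed by Proposition~1.13; see also \cite{cras}). The
Morita model structure and the universal invariants of the later chapters are
built on it. We prove it in full, with the same generating sets and the same
description of the fibrations.

The difficult point is that attaching Kontsevich's dg category $\K$ to a dg
category does not change the cohomology of its morphism complexes. We show
that it only adds an explicit contractible direct summand to each of them.
The summand is found by sorting words according to their first letters and
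making one triangular change of basis. The proof needs no dg modules, dg
quotients or path objects.

\section{Preliminaries}

Let $k$ be a commutative ring and write $\otimes$ for $\otimes_k$.
Differentials have degree $+1$. For objects $X,Y$ of a dg category $\A$, the
complex of morphisms is denoted by $\A(X,Y)$. In a composite $xy$ the
morphism $y$ is applied first, and $d(xy)=(dx)y+(-1)^{|x|}x\,dy$.

The category $\dgcat$ of small dg $k$-categories has all small limits and
colimits \cite{Wolff}. Limits and filtered colimits are computed on objects
and on morphisms. The terminal object $0$ has one object, whose endomorphism
complex is zero. We write $\uk$ for the dg category with one object and
endomorphism algebra $k$.

\begin{definition}
A \emph{homotopy equivalence} in $\A$ is a closed morphism of degree $0$
whose class in $\Ho^0(\A)$ is invertible. A dg functor $G\colon\A\to\B$ is a
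\emph{quasi-equivalence} if all the maps $\A(X,Y)\to\B(GX,GY)$ are
quasi-isomorphisms and $\Ho^0(G)$ is essentially surjective.
\end{definition}

Composition with a homotopy equivalence is a quasi-isomorphism of morphism
complexes, since the inverse class gives an inverse in cohomology.

We will adjoin arrows freely. Let $\cL$ be a dg category and $\Sigma$ a set
of new homogeneous arrows $x\colon sx\to tx$ between objects of $\cL$. The
graded category $\M$ freely generated over $\cL$ by $\Sigma$ has the same
objects as $\cL$. Its graded module $\M(U,V)$ is the direct sum of $\cL(U,V)$
and of the modules
\[
\cL(tx_m,V)\otimes\langle x_m\rangle\otimes\cL(tx_{m-1},sx_m)\otimes\cdots
\otimes\langle x_1\rangle\otimes\cL(U,sx_1),
\]
one for each nonempty word $x_m\cdots x_1$ in $\Sigma$. Here
$\langle\cdots\rangle$ denotes the free graded $k$-module on the listed
symbols. Collecting the words with the same first letter $x_1=x$, we obtain a
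decomposition of graded modules
\begin{equation}\label{first}
\M(U,V)=\cL(U,V)\ \oplus\ \bigoplus_{x\in\Sigma}
\M(tx,V)\otimes\langle x\rangle\otimes\cL(U,sx).
\end{equation}
Prescribing $dx\in\M(sx,tx)$ for each $x\in\Sigma$ extends the differential of
$\cL$ by the Leibniz rule, and $\M$ is a dg category as soon as $d^2x=0$ for
all $x\in\Sigma$. A dg functor on $\M$ is then a dg functor on $\cL$ together
with images of the arrows $x$ that satisfy the prescribed formulas.

We write $D(b)=\langle b,db\rangle$ for the complex with basis $b$ and $db$.
It is contractible, and hence so is $E\otimes D(b)\otimes E'$ for all
complexes $E$ and $E'$.

\begin{lemma}\label{solve}
A morphism of complexes $p\colon E\to E'$ is a surjective quasi-isomorphism
if and only if it has the following property:
\begin{itemize}
\item[$(*)$] for every cycle $z\in E$ and every $e'\in E'$ with $de'=pz$,
there is $e\in E$ with $de=z$ and $pe=e'$.
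\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $p$ is surjective with acyclic kernel, and let $e_0$ be a
preimage of $e'$. Then $z-de_0$ is a cycle of $\ker p$, so it equals $dc$
with $c\in\ker p$. Take $e=e_0+c$.

Conversely, $(*)$ with $z=0$ lifts cycles to cycles. Given any $e'$, lift
$de'$ to a cycle $z$; then $(*)$ gives a preimage of $e'$. Finally, $(*)$
with $e'=0$ says that $\ker p$ is acyclic.
\end{proof}

\section{Main theorem}

Kontsevich's dg category $\K$, see \cite[3.7.1]{Drinfeld}, is obtained from
$\uk\amalg\uk$, with objects $1$ and $2$, by freely adjoining the arrows
\[
f\colon1\to2,\quad g\colon2\to1,\quad r_1\colon1\to1,\quad
r_2\colon2\to2,\quad r_{12}\colon1\to2
\]
of degrees $0,0,-1,-1,-2$, with
\begin{equation}\label{relations}
df=dg=0,\qquad dr_1=gf-\id,\qquad dr_2=fg-\id,\qquad dr_{12}=fr_1-r_2f.
\end{equation}
In particular $f$ is a homotopy equivalence.

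\begin{proposition}\label{lift}
Let $u\colon X\to Y$ be a homotopy equivalence in $\A$.
\begin{itemize}
\item[a)] Let $G\colon\A\to\B$ be surjective on all morphism complexes. Every
dg functor $T\colon\K\to\B$ sending $f\colon1\to2$ to $Gu\colon GX\to GY$
lifts to a dg functor $\K\to\A$ sending $f$ to $u$.
\item[b)] There is a dg functor $\K\to\A$ sending $f$ to $u$.
\end{itemize}
\end{proposition}

\begin{proof}
Part b) is part a) for $\B=0$. To prove a), define for each object $Z$ of
$\A$ a complex $E(Z)$ by
\[
E(Z)^n=\A(Y,Z)^n\oplus\A(X,Z)^{n-1},\qquad
\delta(a,b)=(da,\ db-(-1)^n au).
\]
Up to shift and signs, this is the cone of the quasi-isomorphism
$a\mapsto au$, so it is acyclic. The same formulas for $Gu$ define an acyclic
complex $E'(GZ)$. The map $G\colon E(Z)\to E'(GZ)$ is surjective, so it has
the property $(*)$ of Lemma~\ref{solve}.

With $u$ in place of $f$, the relations \eqref{relations} are the two
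equations
\[
\delta(g,r_1)=(0,-\id_X)\ \text{ in }E(X),\qquad
\delta(r_2,r_{12})=(ug-\id_Y,\ ur_1)\ \text{ in }E(Y).
\]
The right side of the first is a cycle, so $(*)$ gives a solution $(g,r_1)$
lying over $(Tg,Tr_1)$. The right side of the second is then a cycle as well,
because
\[
\delta(ug-\id_Y,\ ur_1)=\bigl(0,\ u(gu-\id_X)-(ug-\id_Y)u\bigr)=0.
\]
So $(*)$ gives a solution $(r_2,r_{12})$ lying over $(Tr_2,Tr_{12})$.
\end{proof}

For $n\in\mathbb Z$, let $\mathcal P(n)$ be the dg category obtained from
$\uk\amalg\uk$ by adjoining two arrows $b$ and $db$ from the first object to
the second, with $b$ of degree $-n$. Let $\mathcal C(n)\subset\mathcal P(n)$
be obtained by adjoining only the closed arrow $db$. Consider the inclusions
\[
Q\colon\emptyset\to\uk,\qquad S(n)\colon\mathcal C(n)\to\mathcal P(n),\qquad
R(n)\colon\uk\amalg\uk\to\mathcal P(n),\qquad F\colon\uk\to\K,
\]
where $F$ picks out the object $1$. Put
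\[
I=\{Q\}\cup\{S(n)\mid n\in\mathbb Z\},\qquad
J=\{F\}\cup\{R(n)\mid n\in\mathbb Z\},
\]
and let $W$ be the class of quasi-equivalences.

\begin{theorem}[Tabuada]\label{main}
There is a cofibrantly generated model structure on $\dgcat$ with weak
equivalences $W$, generating cofibrations $I$ and generating trivial
cofibrations $J$. A dg functor $G\colon\A\to\B$ is a fibration if and only if
\begin{itemize}
\item[1)] every map $\A(X,Y)\to\B(GX,GY)$ is surjective, and
\item[2)] for every object $X$ of $\A$ and every homotopy equivalence
$v\colon GX\to Z$ in $\B$, there is a homotopy equivalence $u\colon X\to Y$
in $\A$ with $GY=Z$ and $Gu=v$.
\end{itemize}
\end{theorem}

\begin{remark}
The proofs known to us treat the pushouts of $F$ in one of three ways.
\begin{itemize}
\item[-] Tabuada \cite[Lemme~1.10]{Thesis} embeds an auxiliary dg category in
its dg modules, adjoins a cone, and kills it as in Drinfeld's dg quotient
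\cite{Drinfeld}. He then identifies the pushout with a full subcategory of
the result and filters its morphism complexes. Panero and Shoikhet \cite{PS}
simplify a step of the proof of the theorem, but still use the description of
$\K$ inside a dg quotient. A detailed exposition of the theorem is given in
\cite{Chen}.
\item[-] Berger and Moerdijk \cite{BM} and Muro \cite{Muro} prove more general
theorems on enriched categories. These rest on the interval cofibrancy
theorem and on a general analysis of pushouts, respectively.
\item[-] Quillen's path object argument, see \cite[Remark~1.2]{Stan} and
\cite[\S5.4]{Thesis}, avoids computing the pushout. One must instead
construct a dg category $P(\B)$ of homotopy equivalences, prove that
$\B\to P(\B)$ is a quasi-equivalence and that $P(\B)\to\B\times\B$ is a
fibration \cite[\S4.3]{Thesis}, \cite[\S3.4.2]{Shoikhet}, and then argue with
homotopies of dg functors. This does not replace Proposition~\ref{lift}, which
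is still needed for the set $J$.
\end{itemize}
Here that work is replaced by Lemma~\ref{split}, a computation in the pushout
itself, which we have not found in the literature.

Tabuada's proof is the closest to ours. We keep his overall plan, and his
argument also finds a contractible factor at the source end of each word.
Proposition~\ref{lift}\,b) is due to Kontsevich, see \cite[3.7]{Drinfeld}.
The proof of part a) adapts Tabuada's lifting of a contraction of a cone
\cite[Proposition~1.13]{Thesis}, and Lemma~\ref{solve} is standard
\cite[2.3.5]{Hovey}. Triangular changes of generators that split off
contractible pairs are a familiar device, used for instance by Chekanov
\cite{Chekanov}.
\end{remark}

\subsection{Proofs}

We use the recognition theorem \cite[2.1.19]{Hovey}. Recall that $I\inj$ is
the class of morphisms with the right lifting property with respect to $I$,
that $I\cof$ is the class of morphisms with the left lifting property with
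respect to $I\inj$, and that $I\cell\subseteq I\cof$ is the class of
transfinite compositions of pushouts of members of $I$. The theorem says that,
in a complete and cocomplete category, $W$, $I$ and $J$ define a cofibrantly
generated model structure, with fibrations $J\inj$, if and only if:
\begin{itemize}
\item[(i)] $W$ is a subcategory closed under retracts and has the two out of
three property;
\item[(ii)] the domains of the members of $I$ are small relative to $I\cell$;
\item[(iii)] the domains of the members of $J$ are small relative to $J\cell$;
\item[(iv)] $J\cell\subseteq W\cap I\cof$;
\item[(v)] $I\inj\subseteq W\cap J\inj$;
\item[(vi)] $W\cap I\cof\subseteq J\cof$ or $W\cap J\inj\subseteq I\inj$.
\end{itemize}

A dg functor is in $W$ exactly when it induces an equivalence of the graded
categories $\Ho^*$, where isomorphisms of objects are taken of degree $0$.
Equivalences have the two out of three property, and both full faithfulness
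and essential surjectivity pass to retracts. This gives (i). A dg functor out
of a domain in $I$ or $J$ consists of at most two objects and at most one
cycle. Such data commute with filtered colimits, which gives (ii) and (iii).

\begin{lemma}\label{split}
Let $\A\to\M$ be a pushout of a member of $J$. For all objects $U,V$ of $\A$,
the complex $\M(U,V)$ is the direct sum of $\A(U,V)$ and a contractible
subcomplex.
\end{lemma}

\begin{proof}
A pushout of $R(n)$ freely adjoins to $\A$ two arrows $b,db\colon X\to X'$.
By \eqref{first}, composition defines an isomorphism of complexes
\[
\A(U,V)\ \oplus\ \M(X',V)\otimes D(b)\otimes\A(U,X)
\ \xrightarrow{\ \sim\ }\ \M(U,V),
\]
which settles this case.

Now consider the pushout of $F$ along an object $X$ of $\A$. Let
$\cL=\A\amalg\uk$ and call its new object $Y$. By the universal property,
$\M$ is obtained from $\cL$ by freely adjoining $f,g,r_1,r_2,r_{12}$ with the
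differentials \eqref{relations}, the objects $X,Y$ playing the roles of $1,2$.
In $\cL$ there are no nonzero morphisms between $Y$ and the objects of $\A$.
The new arrows leaving $X$ are $r_1,f,r_{12}$, and those leaving $Y$ are
$g,r_2$. Thus \eqref{first} gives
\begin{align*}
\M(U,V)&=\A(U,V)\ \oplus\ \M(X,V)\otimes\langle r_1\rangle\otimes\A(U,X)
\ \oplus\ \M(Y,V)\otimes\langle f,r_{12}\rangle\otimes\A(U,X),\\
\M(Y,V)&=\M(X,V)\otimes\langle g\rangle\ \oplus\
\M(Y,V)\otimes\langle r_2\rangle .
\end{align*}
Substitute the second line into the summand of the first that contains $f$.
We obtain the decomposition of graded modules
\begin{equation}\label{words}
\begin{aligned}
\M(U,V)=\A(U,V)\ &\oplus\ \M(X,V)\otimes\langle r_1,\,gf\rangle\otimes\A(U,X)\\
&\oplus\ \M(Y,V)\otimes\langle r_{12},\,r_2f\rangle\otimes\A(U,X).
\end{aligned}
\end{equation}

The words $gf$ and $-r_2f$ are the leading terms of $dr_1$ and $dr_{12}$. So
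we form the direct sum of complexes
\begin{align*}
N=\A(U,V)\ &\oplus\ \M(X,V)\otimes D(r_1)\otimes\A(U,X)\\
&\oplus\ \M(Y,V)\otimes D(r_{12})\otimes\A(U,X).
\end{align*}
Its last two summands are contractible, and composition in $\M$ defines a
morphism of complexes $\theta\colon N\to\M(U,V)$. It remains to see that
$\theta$ is bijective.

By \eqref{words}, sending the basis elements $dr_1$ to $gf$ and $dr_{12}$ to
$-r_2f$, and changing nothing else, defines an isomorphism of graded modules
$\theta_0\colon N\to\M(U,V)$. By \eqref{relations} we have
$\theta\theta_0^{-1}=\id-\nu$, where $\nu$ vanishes on $\A(U,V)$ and on the
summands of \eqref{words} belonging to $r_1$ and $r_{12}$, and
\[
\nu(w\,gf\,a)=wa,\qquad \nu(w'\,r_2f\,a)=w'\,fr_1\,a
\]
for $w\in\M(X,V)$, $w'\in\M(Y,V)$ and $a\in\A(U,X)$. Give $\M(U,V)$ a second
grading, by the total number of occurrences of $g$ and $r_2$ in a word. The
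map $\nu$ lowers this number by one, so every element is killed by a power of
$\nu$. Hence $\id-\nu$ has the inverse $\sum_{i\geq0}\nu^i$, and $\theta$ is
bijective.
\end{proof}

\begin{lemma}\label{cell}
We have $J\cell\subseteq W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{split}, a pushout of a member of $J$ is a quasi-isomorphism on
morphism complexes. It adds either no object, or one object $Y$ together with
a homotopy equivalence $f\colon X\to Y$. So it lies in $W$. Moreover $W$ is
closed under transfinite composition, by induction on the length: at a limit
stage, every object comes from an earlier stage, and cohomology commutes with
filtered colimits.
\end{proof}

Let $\Surj$ be the class of dg functors that are surjective on objects and
are surjective quasi-isomorphisms on all morphism complexes.

\begin{lemma}\label{Iinj}
We have $I\inj=\Surj$.
\end{lemma}

\begin{proof}
The right lifting property for $Q$ is surjectivity on objects. The right
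lifting property for all the $S(n)$ is the property $(*)$ for all morphism
complexes. Now apply Lemma~\ref{solve}.
\end{proof}

\begin{proposition}\label{Jinj}
A dg functor $G\colon\A\to\B$ lies in $J\inj$ if and only if it satisfies
conditions 1) and 2) of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
The right lifting property for all the $R(n)$ is condition 1), so we assume
that 1) holds. A lifting problem for $F$ consists of an object $X$ of $\A$
and a dg functor $T\colon\K\to\B$ with $T(1)=GX$. If 2) holds, then $Tf$ lifts
to a homotopy equivalence $u\colon X\to Y$, and Proposition~\ref{lift}\,a)
solves the problem.

Conversely, suppose that these problems have solutions, and let
$v\colon GX\to Z$ be a homotopy equivalence. By Proposition~\ref{lift}\,b)
there is a dg functor $T$ with $Tf=v$. A solution $T'$ for $(X,T)$ gives the
required lift $u=T'f$.
\end{proof}

\begin{lemma}\label{trivial}
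We have $W\cap J\inj=\Surj$.
\end{lemma}

\begin{proof}
Let $G\colon\A\to\B$ lie in $W\cap J\inj$. By condition 1), it is a
surjective quasi-isomorphism on morphism complexes. Each object $Z$ of $\B$
is the target of a homotopy equivalence $GX\to Z$, so by condition 2) it has a
preimage. Thus $G\in\Surj$.

Conversely, let $G\in\Surj$. Then $G$ lies in $W$ and satisfies 1). Given a
homotopy equivalence $v\colon GX\to Z$, choose $Y$ with $GY=Z$. By $(*)$ with
$z=0$, there is a closed morphism $u\colon X\to Y$ with $Gu=v$. It is a
homotopy equivalence because the fully faithful functor $\Ho^0(G)$ reflects
isomorphisms. So 2) holds, and $G\in J\inj$ by Proposition~\ref{Jinj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (i)--(iii) were checked above. Lemmas~\ref{Iinj} and~\ref{trivial}
give $I\inj=W\cap J\inj$, hence (v) and (vi). They also give
$I\inj\subseteq J\inj$, so that $J\cell\subseteq J\cof\subseteq I\cof$.
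Together with Lemma~\ref{cell}, this is (iv). The fibrations are described by
Proposition~\ref{Jinj}.
\end{proof}

\begin{remark}
All dg categories are fibrant: the dg functor $\A\to0$ satisfies 1), and it
satisfies 2) with $u=\id_X$.
\end{remark}

\end{document}
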